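\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmB}{Theorem 1.1}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qn}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Fibered links and concave neighborhoods]{Fibered links and concave neighborhoods\\ of singular symplectic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K43; 57K33, 57K10}

\begin{abstract}
Gay showed that certain configurations of symplectic surfaces have neighborhoods which collapse onto them under a Liouville flow, and he found open books for the concave boundaries. We determine exactly when such a neighborhood exists, for every compact connected symplectic surface whose singularities are cones on transverse links. Besides a linear condition on the areas there is a local condition: each link, suitably weighted, must be fibered and attain the Bennequin bound. Whenever the neighborhood exists we give explicit open books for its boundary. For a pseudoholomorphic curve with arbitrary singularities the local condition is automatic, and the area condition is equivalent to the existence of arbitrarily small concave neighborhoods, with no assumption on their topology. To prove that the links fiber, we turn a concave neighborhood into a symplectic form on the product of a circle and a closed $3$--manifold.
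\end{abstract}

\maketitle

\section{Main Results}

Throughout, $(X,\omega)$ is a symplectic $4$--manifold and $S^1=\R/\Z$. A \emph{transverse link} is a nonempty link in $S^3$ positively transverse to the standard contact structure $\xi_0$.

A \emph{conical configuration} is a compact connected set $C$ in the interior of $X$, together with a nonempty finite set $P\subset C$, with two properties. First, $C\setminus P$ is an embedded symplectic surface. Second, each $p\in P$ has a punctured neighborhood symplectomorphic to
\[
\big((0,r_0)\times S^3,\ d(r\alpha_p)\big),\qquad \ker\alpha_p=\xi_0,
\]
in which $p$ is the end $r\to0$ and $C$ is $(0,r_0)\times K_p$ for a transverse link $K_p$. Smooth points of $C$ may be put in $P$. Pseudoholomorphic curves are conical, as are immersed symplectic surfaces with transverse double points of either sign (section~\ref{S:J}). Cones on arbitrary transverse links are also allowed; compare \cite{EG}.

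The closures $C_1,\dots,C_k$ of the components of $C\setminus P$ have an intersection matrix $Q=(C_i\cdot C_j)$ and an area vector $a=(\int_{C_i}\omega)$.

A compact domain has \emph{concave boundary} if some Liouville vector field, defined near the boundary, points inward. We call the configuration $C$ \emph{concave} if there are a closed $3$--manifold $M$ with a contact form $\alpha$, a continuous function $f:M\to(0,\infty)$, and a continuous map
\[
\Phi:\{(t,y)\in\R\times M \mid 0\le t\le f(y)\}\longrightarrow N
\]
onto a neighborhood $N$ of $C$, such that $\Phi$ takes the graph of $f$ to $C$ and takes $(\{t<f\},d(e^t\alpha))$ symplectomorphically to $(N\setminus C,\omega)$. This is the conclusion of part~A of Gay's theorem \cite[theorem~1.1]{Gay}, with the added requirement that the Liouville flow reach $C$ continuously. In its corrected form, that theorem concerns embedded surfaces which meet $\omega$--orthogonally and for which $a$ is a positive multiple of $Q(1,\dots,1)$.

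Our criterion uses weighted links. Let $K=\bigcup_b K_b$ be a transverse link with exterior $E$. A vector $z=(z_b)$ of real weights gives a class $\phi_z=\sum z_b\lk(\,\cdot\,,K_b)\in H^1(E;\R)$ and a self-linking number
\[
\slk(z)=\sum_b z_b\big(\slk(K_b)+\lk(K_b,K\setminus K_b)\big).
\]
Call $z$ \emph{fibered} if all $z_b>0$ and $\phi_z$ is represented by a closed $1$--form which is nonsingular on $E$ and on $\partial E$. For integral $z$ this means that $\phi_z$ is the class of a fibration $E\to S^1$. The fibration is then unique up to isotopy, and we write $\chi(z)$ for the Euler characteristic of its fiber. By Thurston \cite{Th}, the fibered weights form finitely many disjoint open convex rational polyhedral cones. On each cone $\chi$ extends to a linear function, and different cones give different functions. Call $z$ \emph{sharp} if it is fibered and $\slk(z)=-\chi(z)$.

A vector $z\in\R^k$ weights all the links $K_p$ at once, a link component lying on $C_i$ receiving the weight $z_i$. We call $z$ sharp if it is sharp at every $p\in P$. In particular its entries are then positive.

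\begin{thm}[part A]\label{Main}
For a conical configuration $C$ the following are equivalent.
\begin{itemize}
\item[(a)] $C$ is concave.
\item[(b)] There are arbitrarily small compact neighborhoods $B$ of $P$ such that $C\cup B$ has arbitrarily small neighborhoods with concave boundary.
\item[(c)] The equation $Qz=a$ has a sharp solution.
\end{itemize}
\end{thm}

Thus the conclusion of Milnor's fibration theorem is forced on every singularity of a concave configuration.

Part B identifies the boundary. An open book \emph{supports} a contact structure if some Reeb field is positively transverse to the pages and positively tangent to the binding. The page $\Sigma$ and the monodromy $h$ determine the contact manifold \cite{Gi}, which we denote by $\mathcal B(\Sigma,h)$.

Suppose that (c) holds, and let $n\in\Z^k$ be any sharp vector for which $\nu=Qn$ has nonnegative entries. Such vectors exist, because the sharp vectors form an open cone (lemma~\ref{L:sharp}). We use the following pieces.
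\begin{itemize}
\item For $p\in P$, let $F_p$ be the fiber of $K_p$ with the weights $n$. Let $\sigma_p$ be the return map of a flow which is positively transverse to the fibers and rotates the boundary tori along their meridians.
\item Let $S_i$ be $C_i$ with small open cones about $P$ removed. Let $\tilde S_i\to S_i$ be a possibly disconnected $\Z/n_i$--cover with $\nu_i$ branch points. Each branch point has one preimage, about which the generator $\sigma_i$ rotates by $1/n_i$ of a turn. If $n_i=1$ these are simply marked points.
\end{itemize}
Glue the surfaces $\tilde S_i$ to the surfaces $F_p$ by identifying their boundaries as covers of the link components, so that the $\sigma_i$ and $\sigma_p$ combine to a diffeomorphism $\sigma$ of a closed surface. We will see that such covers and gluings exist and that any choice may be used. Remove an invariant disk about each of the $\sum\nu_i$ ramification points, and call the result $\Sigma(n)$. Let $\delta$ be a right-handed twist by $1/n_i$ of a turn in a collar of each boundary circle lying in $\tilde S_i$. Then
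\[
h(n)=\sigma^{-1}\circ\delta
\]
is the identity on $\partial\Sigma(n)$.

\begin{thmB}[part B]
If $C$ is concave, then $(M,\alpha)$ can be chosen so that
\[
(M,\ker\alpha)\cong\mathcal B(\Sigma(n),h(n))
\]
for every sharp $n\in\Z^k$ with $Qn\ge0$. In particular this contact manifold does not depend on the areas.
\end{thmB}

For pseudoholomorphic curves the local condition disappears, and so does the set $B$.

\begin{thm}\label{JThm}
Let $C$ be a connected union of finitely many closed $J$--holomorphic curves, where $\omega$ tames $J$. Then $C$ is conical and every positive vector is sharp. Moreover, $C$ has arbitrarily small neighborhoods with concave boundary if and only if $Qz=a$ has a positive solution.
\end{thm}

For embedded surfaces with positive normal crossings, Li and Mak \cite{LM} proved that a positive solution of $Qz=a$ gives arbitrarily small neighborhoods with concave boundary, using constructions of Gay--Stipsicz \cite{GS} and McLean \cite{McL}. They proved the converse for regular neighborhoods, provided that the crossings are $\omega$--orthogonal or that $C$ embeds in a closed symplectic manifold. Theorem~\ref{JThm} removes these restrictions. Golla and Starkston \cite{GoS} constructed concave neighborhoods of curves of positive square with complex singularities. For general normal crossing configurations, open books on the concave boundary were known in the case $n=(1,\dots,1)$, by Gay \cite{Gay} when $Qn>0$ and by Li and Min \cite{LMin} when $Qn\ge0$. Park and Stipsicz \cite{PS} used general weights for the convex boundaries of negative definite plumbings.

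The construction behind (c)$\Rightarrow$(a) is a weighted version of Gay's passage from convex to concave boundaries along fibered links \cite{GayH}. The main new point of part~A is that fiberedness and the Bennequin equality are necessary.

\section{Applications}

We begin with the configurations closest to those of \cite{Gay}.

\begin{cor}\label{C:nodes}
Let $C$ be the connected image of a symplectic immersion of a closed surface, with only transverse double points. Then $C$ is concave if and only if all the double points are positive and $Qz=a$ has a positive solution.

In that case part~B applies to every positive integral $n$ with $Qn\ge0$. At a double point of $C_i$ with $C_j$, the surface $F_p$ consists of $\gcd(n_i,n_j)$ annuli. If $m$ is a common multiple of the entries of $n$, then $h(n)^m$ is the product of $m/n_i$ right-handed Dehn twists about each boundary circle in $\tilde S_i$ and $m/\operatorname{lcm}(n_i,n_j)$ left-handed Dehn twists about each of these annuli.
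\end{cor}

\begin{proof}
The link of a double point is a Hopf link whose components have $\slk=-1$. So $\chi(z)=0$, while $\slk(z)$ is $0$ at a positive point and $-2(z_i+z_j)$ at a negative one. This proves the first claim.

At a positive point the exterior is $T^2\times[0,1]$, fibered by $n_i\mu_i+n_j\mu_j$, where $\mu_i$ and $\mu_j$ are the meridian angles. The time $m$ map of the transverse flow translates the two boundary tori by $(m/n_i,0)$ and $(0,m/n_j)$. The difference is $m/\operatorname{lcm}(n_i,n_j)$ times a primitive vector tangent to the fibers. Hence $\sigma_p^m$ twists each annulus this many times, to the right as for the positive Hopf band. Finally, $\sigma_i^m$ is the identity.
\end{proof}

\begin{rmk}
Suppose that surfaces of genera $g_1,g_2$ and squares $0,-2$ meet once, positively. This configuration is concave for all areas. It is not covered by the open books of \cite{Gay,LMin}, since $Q(1,1)=(1,-1)$. Taking $n=(2,1)$ gives a page of genus $2g_1+g_2$ with connected boundary. The square of the monodromy is a right-handed boundary twist times a left-handed twist about a curve cutting off genus $g_2$.
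\end{rmk}

When $k=1$ all the weights are equal, and part~A reads as follows.

\begin{cor}
A conical configuration with $k=1$ is concave if and only if $C\cdot C>0$ and every $K_p$ is a fibered link whose fiber $F$ satisfies $\slk(K_p)=-\chi(F)$.
\end{cor}

For example, no concave configuration contains a cone on the positive knot $5_2$, which attains the Bennequin bound but is not fibered. None contains a cone on a stabilized transverse knot. On the other hand, take a sphere of square $m>0$ whose only singularity is the cone on a knot $K$ which is a closed positive braid. It is concave, and $M$ is the result of $m$--surgery on $K$ with its orientation reversed. This manifold is hyperbolic if $K$ is hyperbolic and $m$ is large.

Gay's nonfillability argument \cite[corollary~2.1]{Gay} applies to the new open books in the following form.

\begin{cor}
In the setting of part~B, suppose that $Q$ has at least two positive eigenvalues and that $n\cdot Qn>2g-2$, where $g$ is the genus of $\Sigma(n)$. Then $\mathcal B(\Sigma(n),h(n))$ has no strong symplectic filling. Hence $h(n)$ is not a product of right-handed Dehn twists.
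\end{cor}

\begin{proof}
A filling would close up $N$ to a symplectic manifold with $b_2^+>1$. In the construction below, the binding circles bound normal disks to $C$. Adding these disks to a page gives a closed surface of genus $g$ in the class $\sum n_i[C_i]$. Its square $n\cdot Qn$ is positive, since $z\cdot Qn=a\cdot n>0$ shows that $Qn\neq0$. This surface violates the adjunction inequality.
\end{proof}

One natural strengthening of part~A is not proved here.

\begin{qn}
If a conical configuration has arbitrarily small neighborhoods with concave boundary, must it be concave?
\end{qn}

Theorem~\ref{JThm} gives a positive answer for pseudoholomorphic curves. In general we need the set $B$ in (b) at one point, to keep certain holomorphic spheres away from the singularities.

\section{The main construction}\label{S:con}

We first fix notation. Near a component $K_b$ of a transverse link there are \emph{standard coordinates} $(w,\ell)\in D^2\times S^1$ in which
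\[
\xi_0=\ker(d\ell+x\,d\mu),\qquad x=\pi|w|^2,\quad \mu=\tfrac1{2\pi}\arg w .
\]
The framing $\tau_b\in\Z$ given by the circles $w=\text{const}$ can be prescribed. Put
\[
L_b(z)=\tau_bz_b+\sum_{c\ne b}\lk(K_b,K_c)z_c .
\]
A \emph{$z$--form} is a closed $1$--form on $S^3\setminus K$ which equals $z_b\,d\mu+L_b(z)\,d\ell$ near each $K_b$. It represents $\phi_z$.

Let $n$ be integral and let $F\subset E$ be a surface dual to $\phi_n$. On the torus about $K_b$, its boundary has $\int d\ell=n_b$ and $\int d\mu=-L_b(n)$. A global trivialization of $\xi_0$ winds $\slk(K_b)-\tau_b$ times along $K_b$ in these coordinates. So the Euler number of $\xi_0|_F$, relative to the radial direction along $\partial E$, is
\begin{equation}\label{euler}
\sum_b\big(-L_b(n)-n_b(\slk(K_b)-\tau_b)\big)=-\slk(n).
\end{equation}

Now consider a conical configuration. By multiplying $r$ by a function on $S^3$, we may take $\alpha_p$ to be any contact form for $\xi_0$. Suppose that $\alpha_p=d\ell+x\,d\mu$ near $K_p$, and put $u=rx$. Then
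\[
r\alpha_p=r\,d\ell+u\,d\mu
\]
near each branch of $C$. The symplectic neighborhood theorem extends these coordinates along $C_i\setminus P$. It identifies a neighborhood with a \emph{tube} about the zero section of a Hermitian line bundle, on which
\[
\omega=\omega_i+d(u\vartheta_i).
\]
Here $\omega_i=\omega|_{C_i}$, the function $u$ is $\pi$ times the squared norm, and $\vartheta_i$ is a connection form of period $1$ equal to $d\mu$ on the ends. We write $\partial_\mu$ for the generator of the circle action. The relative Euler number of the bundle is $e_i=-\int d\vartheta_i$. Push $C_i$ off itself using the framings, and cap off the longitudes inside the cones. Counting intersections gives
\begin{equation}\label{Q}
(Qz)_i=e_iz_i+\sum_{b}L_b(z)\qquad\text{for all }z\in\R^k,
\end{equation}
where the sum is over the branches of $C_i$ at the points of $P$.

We prove (c)$\Rightarrow$(a) and part~B in three steps. Step~1 converts sharpness into a statement about Reeb fields. Step~2 builds the Liouville field, and Step~3 finds the open books.

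\medskip\noindent\textbf{Step 1.}\quad
We use the following result of Etnyre and Van Horn-Morris \cite[corollary~1.2 and theorem~1.6]{EV}. If a fibered transverse link in $(S^3,\xi_0)$ with fiber $F$ has $\slk=-\chi(F)$, then its open book supports $\xi_0$ up to isotopy, and all transverse representatives of the link with this self-linking number are transversely isotopic.

\begin{lem}\label{L:sharp}
The sharp weights of a transverse link $K$ form an open convex cone, possibly empty. If $z$ is sharp, there are standard coordinates and a contact form $\alpha$ for $\xi_0$, equal to $d\ell+x\,d\mu$ near $K$, with the following property. For every $z'$ in some open cone about $z$, there is a $z'$--form which is positive on the Reeb field of $\alpha$.
\end{lem}

\begin{proof}
Let $z$ be sharp. Choose the framings $\tau_b$ distinct, larger than all the linking numbers, and so large that $L_b(z)>0$. A nonsingular closed $1$--form on a torus is isotopic to a linear one, so there is a nonsingular $z$--form $\theta$.

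We first carry out the Thurston--Winkelnkemper construction for $\theta$. Every point of $S^3\setminus K$ lies on an embedded loop on which $\theta$ is positive. Add up Thom forms of finitely many such loops and of the $K_b$. This gives a closed $2$--form $d\gamma$ on $S^3$ with $\theta\wedge d\gamma>0$ off $K$ and $d\gamma=dx\wedge d\mu$ near $K$. We may take $\gamma=c_b\,d\ell+x\,d\mu$ near $K_b$. Adding $g(x)\,d\ell$ to $\gamma$, with $g$ a nonincreasing cutoff function, changes $\theta\wedge d\gamma$ by $-z_bg'\,dx\wedge d\mu\wedge d\ell\ge0$. So we may assume that all the $c_b$ equal one constant $c>0$.

Let $\rho(x)$ increase from $0$ to $1$ in a thin shell very close to $K$, and put $\gamma_T=\gamma+T\rho\theta$. Then $\theta\wedge d\gamma_T=\theta\wedge d\gamma>0$, and
\[
\gamma_T\wedge d\gamma_T=\gamma\wedge d\gamma+T\rho\,\theta\wedge d\gamma+T\rho'\big(cz_b-xL_b(z)\big)\,dx\wedge d\mu\wedge d\ell .
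\]
This is positive for large $T$. Divide by $c$ and rescale $x$ near $K$. We obtain a contact form $\alpha^*$, equal to $d\ell+x\,d\mu$ near $K$, whose Reeb field $R^*$ has $\theta(R^*)>0$. The value of a $z'$--form on $R^*$ is constant near each $K_b$. By compactness, therefore, every $z'$ in an open cone about $z$ has a $z'$--form positive on $R^*$.

Take an integral $n$ in this cone with all $n_b\ge2$. Let $K'$ consist of $n_b$ circles $w=\text{const}$ very close to each $K_b$, one of them being $K_b$. It is transverse to both $\xi_0$ and $\ker\alpha^*$. Choose functions $g_b(w)$ with a simple positive zero at each of these circles, no other zeros, and $g_b=w^{n_b}$ outside a small disk. In the $n$--form, replace $n_b\,d\mu$ by $\frac1{2\pi}d\arg g_b$. The result is still positive on $R^*$, which equals $\partial_\ell$ there. So it defines an open book with binding $K'$ which supports $\ker\alpha^*$.

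Near $K_b$, the page $F'$ is an $L_b(n)$--fold cover of a disk with $n_b$ holes. Thus
\[
-\chi(F')=-\chi(n)+\sum_b(n_b-1)L_b(n).
\]
With respect to $\xi_0$ we have
\begin{align*}
\slk(K')&=\sum_b n_b\slk(K_b)+\sum_b n_b(n_b-1)\tau_b+\sum_{b\ne c}n_bn_c\lk(K_b,K_c)\\
&=\slk(n)+\sum_b(n_b-1)L_b(n).
\end{align*}
Bennequin's inequality for $K'$ now gives $\slk(n)+\chi(n)\le0$. So the linear function $\slk+\chi$ is nonpositive near $z$ and vanishes at $z$. It must vanish on the whole fibered cone of $z$. This can happen for only one fibered cone, which proves the first claim.

It follows that $\slk(K')=-\chi(F')$. The same equality holds with respect to $\ker\alpha^*$, since $K'$ is a binding. By the result quoted above, there is a coorientation preserving contactomorphism $(S^3,\ker\alpha^*)\to(S^3,\xi_0)$ taking $K'$ to $K'$. Two components of $K'$ have linking number $\tau_b$ exactly when both are copies of $K_b$. So each $K_b$ is taken to one of its own copies, and after a contact isotopy it is taken to itself. Pushing forward $\alpha^*$, the coordinates and the closed forms proves the lemma.
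\end{proof}

\medskip\noindent\textbf{Step 2.}\quad
Let $z$ be a sharp solution of $Qz=a$. At each $p$ use the contact form $\alpha_p$ of lemma~\ref{L:sharp}, with Reeb field $R_p$, and a $z$--form $\theta_p$ with $\theta_p(R_p)>0$. In particular $L_b(z)>0$.

Choose $1$--forms $\gamma_i$ on $C_i\setminus P$ with
\[
d\gamma_i=\omega_i+z_i\,d\vartheta_i,\qquad \gamma_i=(r-L_b(z))\,d\ell\ \text{ on the ends}.
\]
By Stokes' theorem, the only obstruction is the number $a_i-e_iz_i-\sum_b L_b(z)$, which vanishes by \eqref{Q}. The formulas
\[
\lambda=r\alpha_p-\theta_p\ \text{ on the cones},\qquad
\lambda=(u-z_i)\vartheta_i+\gamma_i\ \text{ on the tubes}
\]
agree on the overlaps and define a primitive of $\omega$ on a punctured neighborhood of $C$. Let $V$ be its Liouville field. Evaluating $\iota_V\omega=\lambda$ on $R_p$ and on $\partial_\mu$ gives
\begin{equation}\label{speed}
dr(V)=r-\theta_p(R_p)\ \text{ on the cones},\qquad du(V)=u-z_i\ \text{ on the tubes}.
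\end{equation}

Choose $0<\eps'\ll\eps$ so small that both expressions are bounded above by a negative constant, on $\{r\le3\eps\}$ and on $\{u\le3\eps'\}$ respectively. Let $N$ be the union of the cones $\{r\le\eps\}$ and the tubes $\{u\le\eps'\}$ over the rest of $C$, with the corners rounded by a monotone curve in the $(u,r)$--plane. By \eqref{speed}, $V$ points into $N$. Moreover, every trajectory in $N\setminus C$ comes from $\partial N$ and reaches $C$, both in bounded time.

We check that the arrival time and the arrival point are continuous. On the tubes, $V$ is smooth up to $u=0$ when $u$ is used as a boundary coordinate, and it is transverse to that boundary. This gives continuity at trajectories ending in $C\setminus P$. Suppose instead that a trajectory ends at $p\in P$, and let $r'>0$ be small. Nearby trajectories enter $\{r<r'\}$. By \eqref{speed} they stay there and end within time $O(r')$. This gives continuity here too.

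Put $M=-\partial N$ and $\alpha=\lambda|_M$. Let $f$ be the arrival time and $\Phi$ the flow of $V$. This proves (c)$\Rightarrow$(a). For an $\omega$--orthogonal configuration one may take the $\alpha_p$ and $\theta_p$ torus invariant, and then $\lambda$ is the Liouville form of \cite{GS,LM}.

\medskip\noindent\textbf{Step 3.}\quad
Let $n$ be sharp and integral with $\nu=Qn\ge0$. Assume for now that at each $p$ it lies in the cone which lemma~\ref{L:sharp} provides for $\alpha_p$. Take $S_i=C_i\setminus\{r<2\eps\}$. Then $M$ is a union of circle bundles $M_i\to S_i$ and link exteriors $E_p$, where we include the rounded corners in the $E_p$.

The kernel of $\omega|_M$ is spanned by a vector field $Z$ of the following form. It is a positive multiple of $R_p$ on the spheres $r=\eps$, and of $\partial_\mu$ on the $M_i$. On the corners it is a nonzero combination of $\partial_\ell$ and $\partial_\mu$ with nonnegative coefficients. By \eqref{speed} we have $\lambda(Z)<0$, so the Reeb field of $\alpha$ is a positive multiple of $-Z$.

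The $n$--forms integrate to fibrations $\pi:E_p\to S^1$ with $d\pi(Z)>0$. We wish to extend $\pi$ over $M_i$, minus $\nu_i$ fibers, so that $d\pi(\partial_\mu)=n_i$. Near each removed fiber we require
\[
\pi=n_i\mu-\psi,
\]
where $\mu$ is a local fiber coordinate and $\psi\in S^1$ is the polar angle in the base. Such an extension amounts to a section of the $n_i$th power of the normal bundle with prescribed boundary values and $\nu_i$ simple positive zeros. The relative degree of this bundle is $n_ie_i+\sum_bL_b(n)$, which equals $\nu_i$ by \eqref{Q}. So the extension exists.

We have $\nu\ne0$, because $z\cdot\nu=a\cdot n>0$. Hence $-\pi$ is an open book on $M$. Its binding consists of the removed fibers, oriented by $-\partial_\mu$. The field $-Z$ is positively tangent to the binding and positively transverse to the pages, so this open book supports $\ker\alpha$.

The page $\pi^{-1}(0)$ meets $E_p$ in $F_p$. It meets $M_i$ in a $\Z/n_i$--cover of the punctured surface $S_i$, given near a puncture by $\psi=n_i\mu$. The return map of $Z$ is $\sigma_p$ on $F_p$, and on the cover it is the deck transformation $\mu\mapsto\mu+1/n_i$. So the return map of $-Z$ is $\sigma^{-1}$. To obtain the monodromy, we deform the field $-\partial_\mu/n_i$ to the meridional field $\partial_\psi$ near the binding. As we approach the binding, the rotation of the page then increases from $-1/n_i$ to $0$. This is the right-handed twist $\delta$, so the monodromy is $\sigma^{-1}\circ\delta$.

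Two choices of the cover $\tilde S_i$ and its gluings differ by a class in $H^1(S_i,\partial S_i;\Z/n_i)$. Every such class is the reduction of the class of a map $(S_i,\partial S_i)\to(S^1,0)$, which we may take to vanish near the boundary and the branch points. Subtracting this map from $\pi$ changes the cover by the given class and does not affect $d\pi(Z)$. So every choice occurs.

It remains to remove the assumption on $n$. The set $\mathcal A$ of sharp $z'$ with $Qz'>0$ is an open convex cone containing $z$. For $z'\in\mathcal A$, we can glue cones and tubes to form a configuration with the same links, genera and intersection matrix as $C$, but with areas $Qz'$. Step~2 then produces a contact manifold.

This contact manifold does not depend on the choices made. Indeed, for any two sets of choices, an integral vector close enough to the ray of $z'$ gives the same abstract open book for both. It is also locally constant in $z'$, since the same forms $\alpha_p$ and the same integral vector serve for all nearby weights. So it is constant on $\mathcal A$. Given any sharp integral $n$ with $Qn\ge0$, apply lemma~\ref{L:sharp} to $n$ itself and take $z'=n+sz\in\mathcal A$ with $s>0$ small. The case already treated applies to this model. This proves part~B.\qed

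\section{The converse}\label{S:conv}

Assume (a), and write $\bar y=\Phi(f(y),y)\in C$. Let $g\ge0$ be a small continuous function on $C$, positive on $P$ and supported near $P$. Put
\[
B=\Phi\{(t,y)\mid \bar y\in\operatorname{supp}g,\ \ t\ge f(y)-g(\bar y)\}.
\]
The map $\Phi$ is continuous and has compact domain. So $B$ is a compact neighborhood of $P$, and it can be made as small as we like. Let $f'$ be a smooth function slightly smaller than $f(y)-g(\bar y)$. The sets $\Phi\{t\ge f'\}$ are arbitrarily small neighborhoods of $C\cup B$ with concave boundary. This proves (b).

We prove (b)$\Rightarrow$(c) in four steps. Inserting a piece of symplectization along a concave boundary magnifies everything inside it. In this way a small copy of a link exterior, inside the boundary, can be made to match a large copy outside. We want to glue the two copies together, and to do so we must first cut the cone away from the rest of $C$. Steps~1 and~2 find a wall along which to cut. Step~3 does the gluing, and Step~4 applies a theorem of Friedl and Vidussi.

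The partial compactification in Step~1 is modeled on McLean's \cite{McL}; see also \cite{LM}. The use of the relative class of a concave boundary follows \cite{LM,LMY}.

\medskip\noindent\textbf{Step 1.}\quad
Choose framings for which all $e_i=0$, and take the connections trivial, so that the tubes are symplectic products. Suppose that $\alpha_p=d\ell+x\,d\mu$ for $x\le2\kappa$. Rescale $\omega$ so that the cones contain $\{r\le5\}$. For each branch $b$, put
\[
A_b=(1,4)\times K_b\subset C,\qquad O_b=\{2\}\times K_b .
\]
Fix an open regular neighborhood $U$ of $C$ which meets $\{1\le r\le4\}$ in $\{u<\kappa/2\}$.

Let $W\subset U$ be a neighborhood of $C$ with concave boundary. On a thin inner collar of $\partial W$ we have $\omega=d(e^t\beta)$, where $\beta$ is a contact form and $t$ increases inward. Let $\rho(t)$ increase from $0$ to $1$ across the collar. Define a closed $2$--form $\eta$ to be $0$ outside $W$, $d(\rho e^t\beta)$ on the collar, and $\omega$ on the rest of $W$. Then $\omega+s\eta$ is symplectic for all $s\ge0$. Also, $\eta$ is nonnegative on the complex lines of any tame almost complex structure which is cylindrical on the collar. The class $[\eta]\in H^2_c(U;\R)$ is dual to $\sum z_i[C_i]$ for some $z\in\R^k$. Since $\eta=\omega$ near $C$, we have $Qz=a$. We will choose $W$ so that this $z$ is sharp.

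By (b), such a $W$ exists, so $a$ lies in the image of $Q$. Hence $a\cdot v$ depends only on $Qv$. We can therefore fix $\eps>0$, smaller than $1/2$, $\kappa/2$ and all the $a_i$, such that
\begin{equation}\label{gap}
a\cdot v\notin(0,\eps]\quad\text{whenever $Qv$ is a standard basis vector.}
\end{equation}
Take $B\subset U\cap\{r<1\}$ as in (b), and let $B_0\subset\operatorname{int}B$ be a union of closed cones about the points of $P$.

Compactify the disk $\{u<\eps\}$ by a point $\infty$ to a symplectic sphere $S^2$ of area $\eps$. Put
\[
U'=U\setminus\{1\le r\le4,\ u\ge\eps/2\},\qquad \hat U=U'\cup\bigcup_b\,(A_b\times S^2),
\]
where the pieces are glued along $A_b\times\{u<\eps/2\}$. This is an open symplectic manifold. The complement of the surfaces $A_b\times\infty$ in $\hat U$ is an open subset of $U$.

Give $A_b$ the flat metric $dr^2+d\ell^2$, and regard $\{u>0\}\subset S^2$ as a flat round disk of area $\eps$ centered at $\infty$. We call the product the flat structure. Let $T\subset\hat U$ be a compact set which contains a neighborhood of $C\cup B$ and the parts $\frac32\le r\le\frac52$ of all the $A_b\times S^2$. Let $T'$ be a compact neighborhood of $T$. Fix a tame almost complex structure near $B$ which preserves $TC$ outside $\operatorname{int}B_0$. Fix another near the closure of $\hat U\setminus T$ which is flat over the $A_b$. By the monotonicity lemma, there is $\hbar>0$ with the following property. For any extension of these structures, a closed holomorphic curve meeting $B_0$ has area at least $\hbar$ in $B$, and one meeting $\partial T'$ has area at least $\hbar$ outside $T$.

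Now choose $\eps'<\min(\hbar,\eps/2)$ so small that the closures of the sets $A_b\times\{u\le\eps'\}$ lie in $\operatorname{int}T$. By (b), there is a neighborhood $W\subset U'\cap\operatorname{int}T$ of $C\cup B$ with concave boundary which meets each $A_b\times S^2$ only in $\{u<\eps'\}$. Define $\eta$ and $z$ from this $W$, using a collar disjoint from $C\cup B$. Choose a smooth path $J_t$, $0\le t\le1$, of tame almost complex structures on $\hat U$ such that:
\begin{itemize}
\item each $J_t$ agrees with the fixed structures on $B$ and outside $T$, is flat on the sets $A_b\times\{u\ge\eps'\}$, and preserves $TC$ outside $\operatorname{int}B_0$;
\item $J_0$ is a product on each $A_b\times S^2$;
\item $J_1$ is cylindrical on the collar of $\partial W$.
\end{itemize}

\begin{lem}\label{L:spheres}
For $t\in[0,1]$ and $o\in O_b\subset C_i$, there is a unique $J_t$--holomorphic sphere $F_{t,o}$ in the class $[o\times S^2]$ through $(o,\infty)$. It is embedded, misses $B_0$, and depends smoothly on $(t,o)$. It meets each of $C$ and $\bigcup_c A_c\times\infty$ exactly once, transversely. For fixed $t$, these spheres sweep out disjoint embedded copies of $O_b\times S^2$, one for each $b$.
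\end{lem}

\begin{proof}
Consider a connected, possibly nodal, $J_t$--holomorphic curve of genus zero in this class through $(o,\infty)$. Its area is $\eps$. The set $A_b\times\{u>\eps'\}$ contains a flat ball of capacity $\eps-\eps'$ centered at $(o,\infty)$, and this ball lies in $T\setminus B$. By Lelong's inequality the curve has area at least $\eps-\eps'$ in the ball, so it has area less than $\hbar$ elsewhere. It therefore misses $B_0$ and stays in the compact set $T'$.

No component of the curve lies in $C$, since every $C_j$ meets $B_0$. None lies in one of the noncompact surfaces $A_c\times\infty$. So all intersections with these surfaces are positive. The curve has intersection number $1$ with $C_i$ and with $A_b\times\infty$, and $0$ with the others. Thus exactly one component meets $\bigcup_c A_c\times\infty$, and it is simply covered.

Any other nonconstant component lies in $U$ and has a class $v\in\Z^k$. Its area $a\cdot v=z\cdot Qv$ is positive, so $Qv\ne0$. Then $Qv$ must be the $i$th basis vector, contrary to \eqref{gap}. So the curve is a simple sphere, and it is embedded by the adjunction formula.

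Embedded spheres of square zero are regular, and their deformations smoothly foliate a neighborhood \cite{HLS,We}. By positivity of intersections, distinct spheres in the classes under consideration are disjoint. This gives uniqueness, smooth dependence and the last claim. The set of $t$ for which $F_{t,o}$ exists contains $0$. It is open by regularity and closed by Gromov compactness in $T'$.
\end{proof}

The form $\eta$ is nonnegative on $F_{1,o}$, and it is positive near the point where $F_{1,o}$ meets $C$. Hence
\begin{equation}\label{pos}
z_i=\int_{o\times S^2}\eta=\int_{F_{1,o}}\eta>0 .
\end{equation}

\medskip\noindent\textbf{Step 2.}\quad
We now make the walls $\bigcup_{o\in O_b}F_{t,o}$ standard near $C$ and near $A_b\times\infty$.

Near $C$, the sphere $F_{t,o}$ is the graph of a map $g_{t,o}(u,\mu)$ from a small normal disk to $C$. Its area form is $(1+j)\,du\wedge d\mu$, where $j$ is the Jacobian of $g_{t,o}$. By compactness, $1+j$ has a uniform positive lower bound. Replace $g_{t,o}(u,\mu)$ by $g_{t,o}(\varphi(u),\mu)$. Here $\varphi=0$ near $0$, $\varphi(u)=u$ outside a small interval, and $\varphi'$ is nonnegative and at most slightly larger than $1$. This multiplies the Jacobian by $\varphi'$, so the graphs remain symplectic. The walls remain embedded and disjoint, because each new slice $(u,\mu)=\text{const}$ is a copy of an old one. Do the same near $A_b\times\infty$.

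After this change, $F_{t,o}$ agrees with $o\times S^2$ near $\infty$. For some small $u_1>0$, it agrees with the normal disk at the point $q_t(o)=F_{t,o}\cap C$ on $\{u\le u_1\}$. Replace this disk by
\[
\{(q_{t\rho(u)}(o),u,\mu)\},
\]
where now $\rho(u)$ is $0$ near $0$ and $1$ near $u_1$. The new disk is symplectic, because its projection to $C$ has rank at most one. The walls again remain embedded and disjoint.

We now have an isotopy of the walls $O_b\times\{0<u<\eps\}$ which is constant near both ends. Extend it to an ambient isotopy $\Psi_t$ with compact support in $\hat U\setminus(C\cup\bigcup_b A_b\times\infty)$, and regard $\Psi_t$ as an isotopy of $X$. All the modifications took place where $\eta=\omega$ or $\eta=0$. So on each annulus $\Psi_1(o\times\{0<u<\eps\})$ we have $\omega>0$ and $\eta\ge0$.

Fix $p\in P$, and write $K=K_p$, $\alpha=\alpha_p$ and $E=S^3\setminus\{x<\kappa\}$. As $u_0\to0$, the sets $\{r\le2,\ x\le\kappa,\ u\le u_0\}$ shrink into $C$. Fix $u_0<\eps$ so small that $\eta=\omega$ and $\Psi_t=\mathrm{id}$ on this set. Choose a smooth nondecreasing function $R$ on $[0,3\kappa]$ such that $R=2$ on $[u_0,\kappa]$ and $R(u)\ge u/\kappa$, with equality near both ends.

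Remove the sets $\{r>R(u)\}$, which lie in $\{x<\kappa\}$, from $(0,3]\times S^3$. The side boundary of what remains is swept out by the annuli $\{r=R(u),\ \ell=\text{const}\}$, on which $\omega=du\wedge d\mu$. For $u\le u_0$ these annuli are fixed by $\Psi_1$ and have $\eta=\omega$. For $u\ge\eps$ they are fixed by $\Psi_1$ and have $\eta=0$. In between they lie in the annuli $o\times\{0<u<\eps\}$. The remaining region is the image of $(0,3]\times E$ under a diffeomorphism which changes only the coordinates $(u,r)$ near the side boundary. Composing with $\Psi_1$, we obtain an embedding
\[
\Psi:(0,3]\times E\longrightarrow X
\]
with two properties:
\begin{itemize}
\item $\Psi$ is the inclusion for $r$ near $0$ and near $3$, and it is homotopic to the inclusion relative to these ends;
\item for all $s\ge0$, the form $\Psi^*(\omega+s\eta)$ is positive on the product of $(0,3]$ with each meridian $\{\ell=\text{const}\}$ of $\partial E$.
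\end{itemize}

\medskip\noindent\textbf{Step 3.}\quad
Take $s$ large and put $r_1=3/(1+s)$. The symplectic form $\Psi^*(\omega+s\eta)$ equals $d(r\alpha)$ near $r=3$ and $(1+s)\,d(r\alpha)$ near $r=r_1$. So the map $r\mapsto(1+s)r$ glues the two ends of $[r_1,3]\times E$ symplectically. The result is a symplectic form $\Omega$ on $S^1\times E$ which is positive on the boundary tori $S^1\times(\text{meridian})$. Let $0\in S^1$ correspond to $r=3$.

The form $\Omega$ is exact on $0\times E$. Let $c$ be a loop in $E$, and choose a surface in $S^3$ which it bounds. The integral of $\eta$ over this surface is $\phi_z(c)$ at the level $r=3$, and it is $r_1\int_c\alpha$ at the level $r=r_1$. By Stokes' theorem,
\[
\int_{S^1\times c}\Omega=(3-r_1)\int_c\alpha+s\Big(\phi_z(c)-r_1\int_c\alpha\Big)=s\,\phi_z(c).
\]
Thus $[\Omega]=s\,[dt]\smile\phi_z$, where $t$ is the coordinate on $S^1$.

We close up this manifold by doubling. Let $\iota$ be the reflection $t\mapsto-t$, and let $\bar E$ be $E$ with the opposite orientation. Then $\bar\Omega=-\iota^*\Omega$ is a symplectic form inducing the orientation of $S^1\times\bar E$. It has the same class as $\Omega$, and it is positive on the same oriented boundary tori. For each component $K_b$ of $K$, let $G_b$ be a torus with two open disks removed. Form the closed oriented $3$--manifold
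\[
Y=E\ \cup\ \bigcup_b\,(S^1\times G_b)\ \cup\ \bar E .
\]
Here the circle factor has the coordinate $\mu$, and the two boundary circles of $G_b$ have the coordinate $\ell$. The handles of $G_b$ ensure that $b_1(Y)\ge2$.

We extend $\Omega$ and $\bar\Omega$ over $S^1\times S^1\times G_b=T^2\times G_b$. First consider an annulus $S^1\times[0,1]$ in place of $G_b$. Each of the two forms extends a short way into $T^2\times S^1\times[0,1]$ from its own end. Pulling back by a map which compresses $[0,1]$ towards that end, we extend it to a closed form on the whole product, positive on the fibers $T^2$. The two extensions are cohomologous, so $\bar\Omega-\Omega=d\zeta$ for some $\zeta$. If $\rho$ is a cutoff function on $[0,1]$, then $\Omega+d(\rho\zeta)$ interpolates between them. On each fiber it is a convex combination of the two, so it is positive there.

Pull this form back by a map from $G_b$ to the annulus which collapses the handle. The result is closed, positive on the fibers, and symplectic near the boundary. As in Thurston's construction, it becomes symplectic everywhere after adding a large nonnegative $2$--form pulled back from the interior of $G_b$. We have now extended $\Omega$ to a symplectic form on $S^1\times Y$.

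\medskip\noindent\textbf{Step 4.}\quad
We use two theorems. Friedl and Vidussi \cite[theorem~1.4]{FV} proved that, for a closed oriented $3$--manifold $Y$, every class on $S^1\times Y$ which contains a symplectic form contains an $S^1$--invariant one. Taubes' constraints \cite{Ta} imply that cohomologous symplectic forms on a closed $4$--manifold with $b_2^+>1$ have the same first Chern class. Here $b_2^+(S^1\times Y)=b_1(Y)>1$.

Let $\Omega'$ be an invariant symplectic form in the class of $\Omega$. Then $\theta=\iota_{\partial_t}\Omega'$ is a nonsingular closed $1$--form on $Y$, and $[\theta]|_E=s\phi_z$. The symplectic tangent bundle of $\Omega'$ is the sum of $\ker\theta$ and a trivial bundle. So $c_1(\Omega)|_Y$ is the Euler class of $\ker\theta$. Every integral class close enough to the ray of $[\theta]$ is therefore the class of a fibration of $Y$, whose fiber $F$ satisfies
\begin{equation}\label{adj}
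\chi(F)=\langle c_1(\Omega),0\times F\rangle .
\end{equation}
Such a class restricts to $\phi_n$ on both $E$ and $\bar E$, for some integral $n$, and $n$ is positive by \eqref{pos}. Since $Y$ retracts onto $E$, the vectors $n$ obtained in this way include a multiple of every integral vector in an open cone about $z$.

We claim that $n$ is fibered and that
\begin{equation}\label{chi}
\chi(F)=2\chi(n)-2\sum_b n_b .
\end{equation}
If $K$ is an unknot, then $Y=T^3$, the weight $n$ is fibered with $\chi(n)=n$, and both sides vanish. Suppose that $K$ is not an unknot. The manifold $Y$ fibers and has $b_1\ge2$, so it is irreducible. A splitting sphere for $K$ would not separate $Y$, so $K$ is not split. Hence the tori $\partial E$ and $\partial\bar E$ are incompressible in $Y$. None is isotopic to a fiber, because $n_b>0$. By the theorem of Roussarie and Thurston \cite{Ro,Th}, they can be made transverse to the fibration. The fibration then restricts to each piece of $Y$. Its fiber in $S^1\times G_b$ has Euler characteristic $n_b\chi(G_b)=-2n_b$. This proves the claim.

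Finally we compute the right side of \eqref{adj}. Along $0\times\partial E$ and $0\times\partial\bar E$, the vectors $\partial_\mu,\partial_\ell$ span a Lagrangian plane, so they trivialize the determinant line of the tangent bundle. We add up the relative Chern numbers of the pieces of $F$.
\begin{itemize}
\item Over $0\times E$, the tangent bundle is the sum of $\xi_0$ and the plane spanned by $\partial_r$ and the Reeb field. On the boundary, $\partial_\ell$ is the Reeb field, and $\partial_\mu$ projects to a direction in $\xi_0$ homotopic to the radial one. By \eqref{euler}, this piece contributes $-\slk(n)$.
\item Over $0\times\bar E$, both the symplectic form and the orientation of the surface are reversed. This piece also contributes $-\slk(n)$.
\item Over $0\times S^1\times G_b$, the tangent bundle is the sum of $TG_b$ and the tangent plane to $T^2$, which is trivialized by $\partial_\mu$. The vector $\partial_\ell$ projects to a tangent vector of $\partial G_b$. This piece contributes $n_b\chi(G_b)=-2n_b$.
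\end{itemize}
The total is $-2\slk(n)-2\sum_b n_b$. Comparing with \eqref{adj} and \eqref{chi} gives $\slk(n)=-\chi(n)$.

So every integral vector in an open cone about $z$ is sharp for $K_p$. By the convexity in lemma~\ref{L:sharp}, so is $z$. This holds at every $p$, which proves (c) and completes the proof of theorem~\ref{Main}.\qed

\section{The pseudoholomorphic case}\label{S:J}

\begin{proof}[Proof of theorem~\ref{JThm}]
Let $P\subset C$ be a nonempty finite set containing the singular points, and let $p\in P$. By Micallef and White \cite{MW} (see also \cite[appendix~E]{MS}), there is a $C^1$ chart at $p$, with complex linear derivative at $p$, in which $C$ is a complex curve $\{g=0\}$. Write $g=\prod g_b$, where the $g_b$ are distinct and irreducible. Along each branch, the tangent planes converge to a symplectic plane at $p$, and this plane contains the limits of the secant lines through $p$.

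Take a Darboux chart centered at $p$, with position vector $v$ and radial Liouville field $V_0=v/2$. Along $C\setminus p$, let $V^\perp$ be the component of $V_0$ which is $\omega$--orthogonal to $C$. By the previous paragraph, $|V^\perp|=o(|v|)$. The form $\iota_{V^\perp}\omega$ vanishes on $TC$. So along $C\setminus p$ it is the differential of a function $H$ which is linear on the fibers of a tubular neighborhood. Cutting off $H$ in a thin enough neighborhood of $C\setminus p$, we keep $|dH|=o(|v|)$.

The Liouville field $V$ of $\iota_{V_0}\omega-dH$ is tangent to $C$ and equals $V_0+o(|v|)$. Its backward flow from a small sphere therefore exists for all time and converges to $p$. This flow identifies the punctured ball with a cone, and $C$ with the cone on a transverse link $K$. The contact structure on the sphere is standard, by Gray's theorem applied to the forms $\iota_{V_0}\omega-s\,dH$, $0\le s\le1$. All of these forms agree on $K$. Thus $C$ is conical. The same argument applies at a transverse double point of either sign.

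The field $V$ is also transverse to the small spheres of the $C^1$ chart, so $K$ has the link type of the singularity $\{g=0\}$. Every positive integral weight $n$ is fibered, by the Milnor fibration of $\prod g_b^{n_b}$ \cite{EN}. Since fibered cones have rational walls, the positive weights form a single fibered cone.

Let $\rho$ be a cutoff function supported in the small ball and equal to $1$ near $p$. For small $\eps\ne0$, the surface $\{g=\eps\rho\}$ is a copy of the Milnor fiber $F$ with nearly complex tangent planes. After smoothing, it is a symplectic surface in the ball with boundary $K$. The adjunction formula gives $\slk(K)=-\chi(F)$. So $(1,\dots,1)$ is sharp, and by the proof of lemma~\ref{L:sharp} its whole fibered cone is sharp.

If $Qz=a$ has a positive solution, theorem~\ref{Main} now gives arbitrarily small neighborhoods with concave boundary. Conversely, suppose that such neighborhoods exist. Run Step~1 of section~\ref{S:conv} with $B=B_0=\emptyset$, taking $J_t=J$ on a neighborhood of $P$ inside $W$. Then all of $C$ is $J_t$--holomorphic. No component of a curve of area $\eps$ lies in $C$, because $\eps<a_j$ for all $j$. So positivity of intersections applies and the proof of lemma~\ref{L:spheres} goes through. By \eqref{pos}, the resulting solution of $Qz=a$ is positive.
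\end{proof}

\begin{rmk}
Theorem~\ref{JThm} covers all configurations with positive transverse double points, orthogonal or not. At such a point, choose symplectic bases of the two tangent planes. Positivity says that the matrix of $\omega$ between the planes has determinant less than $1$. By changing the bases, this matrix can be made $cI$ with $|c|<1$, or $\operatorname{diag}(c,-c)$, or arbitrarily small. In each case $\omega$ tames the sum of the standard complex structures on the two planes. So the two branches are holomorphic for a tame structure near the point, and this structure extends along the smooth part of $C$.
\end{rmk}

\end{document}
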